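\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Div{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\bR{{\mathbb R}}
\newcommand\one{{\mathbf 1}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathcal U}}
\newcommand\cW{{\mathcal W}}
\newcommand\sE{{\mathsf E}}
\newcommand\sG{{\mathsf G}}
\newcommand\sV{{\mathsf V}}
\newcommand\sX{{\mathsf X}}

\begin{document}

\title{Sharp Spectral Asymptotics in a superstrong degenerating magnetic field: bounded remainder without non-degeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
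\maketitle

\begin{abstract}
We consider the 2-dimensional magnetic Schr\"odinger operator of \cite{Iv}, with potential $(2l+1)\mu hF+W$, $l\ge1$, and with a field $F$ vanishing to order $\nu-1$ on a curve. For even $\nu$ and all $\mu\ge Ch^{-\nu}$ we prove asymptotics with an explicit principal part and remainder $O(1)$, in place of $O(\mu h^\nu)$. No non-degeneracy condition is needed if $W$ is analytic. The remainder is optimal, and the result is false for some smooth $W$. For odd $\nu$ we obtain a partial improvement.
\end{abstract}

\section{Introduction}

\subsection{The problem}

We return to the problem of section 8 of Ivrii's paper \cite{Iv}. Let
\begin{equation}\label{op}
A=\frac12\Bigl(\sum_{i,j}(hD_i-\mu V_i)g^{ij}(hD_j-\mu V_j)-(2l+1)\mu hF-W\Bigr).
\end{equation}
Here $g^{ij},V_j,W$ are fixed smooth real functions, $(g^{ij})>0$, $g=\det(g^{ij})^{-1}$, and $F=g^{-1/2}(\partial_1V_2-\partial_2V_1)$. The operator is self-adjoint and is given by (\ref{op}) in the unit disc. Nothing is assumed outside the disc. Throughout, $l\ge1$ and $\nu\ge2$ are integers, $f$ is smooth, and
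\begin{equation}\label{ass}
F=fx_1^{\nu-1},\quad f>0,\qquad 0<h\le1,\quad \mu\ge C_0h^{-\nu}.
\end{equation}
The generic case is $\nu=2$. We study
\[
\cN(\psi)=\int e(x,x,0)\psi(x)\,dx,
\]
where $e$ is the kernel of the spectral projector of $A$, and $\psi\in C_0^\infty(\{|x|<\frac12\})$ is supported in a small fixed neighbourhood of $\Sigma=\{x_1=0\}$.

The non-degeneracy conditions (6.4), (6.5) of \cite{Iv} amount locally to
\begin{equation}\label{nd}
|W|+|\partial_2W|\ge\epsilon_0\quad\text{on }\Sigma.
\end{equation}
Under them, Theorems 8.10 and 8.12 of \cite{Iv} give a principal part built from a one-dimensional pilot model. The remainder is $O(\mu h^\nu)$, and $O(1)$ is stated only for $W<0$ or $l=0$. Theorems 8.9 and 8.11 there state $O(1)$ for a less explicit principal part, obtained by freezing $x_2$ in $A$. However, that expression can be wrong by a term of order $\mu h^{\nu+1}$ (Remark \ref{frozen}).

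We know of no later improvement. For the general theory see \cite{Book}, and for Morse critical points of $W/F$ in a non-vanishing field see \cite{Note}. Other work concerns the low spectrum in a vanishing field \cite{MS,Be} or higher Landau levels in a non-vanishing one \cite{Ch,Ko}.

We replace (\ref{nd}) by the following regularity condition.
\begin{itemize}
\item[(T)] Near each point of $\Sigma$ there are smooth coordinates $(y,s)$ with $\Sigma=\{y=0\}$, in which $W$ is a real-analytic function times a smooth non-vanishing function.
\end{itemize}
Condition (\ref{nd}) implies (T): where $W$ vanishes, take $s=W$. Every analytic $W$, including $W=0$, also satisfies (T).

\subsection{The principal part}

The area $dS$, the curvature $K$, the gradient $\nabla$ and the Laplacian $\Delta\le0$ refer to the metric $(g_{ij})$. Put $v=g^{1/4}\Delta g^{-1/4}$. Having fixed this function, we pass to Fermi coordinates and redefine $f$ accordingly. Thus $x_1$ is the signed distance to $\Sigma$, and $x_2$ is arc length on $\Sigma$. Define
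\begin{gather}
\omega=l(l+1)\bigl(K-\tfrac12\Delta\log|F|\bigr)+v,\qquad q=\omega-h^{-2}W,\label{q}\\
\Omega=\{F>0,\ q<0\},\qquad \Gamma=\{F>0,\ q=0\}.\notag
\end{gather}
The function $x_1^2\omega$ is smooth and equals $c_0=\frac12l(l+1)(\nu-1)>0$ on $\Sigma$.

Let $\lambda_0(\eta)<\lambda_1(\eta)<\dots$ be the eigenvalues of the pilot model
\begin{equation}\label{pilot}
D_t^2+(\eta-t^\nu/\nu)^2-(2l+1)t^{\nu-1}.
\end{equation}
They have finitely many zeros altogether. Let $m$ be the largest order of a zero. Set $\iota=1$, $I=(0,\infty)$ for even $\nu$, and $\iota=2$, $I=\bR$ for odd $\nu$. Define
\begin{multline*}
\Phi(\tau)=\int_\bR\Bigl(\#\{n:\lambda_n(\eta)<\tau\}-\one_I(\eta)\bigl(l+\one\{c_0|\nu\eta|^{-2/\nu}<\tau\}\bigr)\Bigr)d\eta\\
-\tfrac{\iota}{12}(2l+1)(\nu^2-4)(\tau_+/c_0)^{1/2}.
\end{multline*}
The integrand has compact support. Finally, put
\[
k=\mu/h,\qquad \varkappa(x_2)=\bigl(kf(0,x_2)\bigr)^{1/(\nu+1)},\qquad \tau(x_2)=\frac{W(0,x_2)}{h^2\varkappa^2}.
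\]
The principal part is
\begin{align}\label{pp}
\cN^*(\psi)={}&\frac k{2\pi}\int(l+\one_\Omega)F_+\psi\,dS+\frac1{2\pi}\int_\Sigma\Phi(\tau)\varkappa\psi\,dx_2\\
&+\frac{2l+1}{8\pi}\Bigl(\int_\Omega\psi\,\Delta\log F\,dS-\int_\Gamma\psi\,\frac{\Delta q-\frac23F\Delta(\omega/F)}{|\nabla q|}\,d\Gamma\Bigr)\notag\\
&+\frac{(2-\iota)l(l+2)(\nu-1)}{8\pi(\nu+1)}\log k\int_\Sigma\partial_1\psi\,dx_2,\notag
\end{align}
where $d\Gamma$ is arc length.

Section 2 contains the estimates and section 3 the calculations. The main result is Theorem \ref{main}: \emph{for even $\nu$ and under condition {\rm(T)}, $\cN(\psi)=\cN^*(\psi)+O(1)$ in the whole range $(\ref{ass})$.} Section 4 shows that $O(1)$ is optimal and that (T) cannot be dropped (Theorem \ref{sharp}).

Appendix A studies the zeros of the $\lambda_n$, a question left open in \cite[\S8.1]{Iv}. We prove that $m=1$ for every even $\nu$, and that condition (8.11) of \cite{Iv} never holds (Theorem \ref{zeros}).

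For odd $\nu$ our result is incomplete. We get $O(1)$ only if $m=1$, and this fails for some $l$. In general, under (\ref{nd}), we lower the exponent of $\mu h^\nu$ from $1$ to less than $2/(\nu+1)$.

\section{Estimates}

\subsection{Preliminaries}

Put $\varepsilon=k^{-1/(\nu+1)}$, $B=kF$ and $\gamma=|x_1|$. Then $(h/\varepsilon)^{\nu+1}=kh^{\nu+1}=\mu h^\nu$ is large. Multiplication by $g^{-1/4}$ turns $2h^{-2}A$ into
\[
H=P^*P-(2l+1)B+\sV,\qquad \sV=v-h^{-2}W,
\]
acting in $L^2(dS)$. Here $P$ is the magnetic gradient, with components $D_j-kV_j$. Let $E(\cdot)$ be the spectral family of $H$ and let $\sE=E(0)$, so that $\cN(\psi)=\Tr\psi\sE$. We may assume that $\psi$ is supported near the origin.

We write $\equiv$ for equality up to \emph{negligible} terms, meaning $O(k^{-N})$ with $N$ as large as needed. For a small $\delta>0$ put $\gamma_*=\varepsilon^{1-\delta}$. The \emph{inner zone} is $\{\gamma\le2\gamma_*\}$ and the \emph{outer zone} is $\{\gamma\gtrsim\gamma_*\}$.

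Suppose that $\partial^\alpha B$ and $\partial^\alpha\sV$ are $O(B_1^{1+|\alpha|/2})$ within distance $B_1^{-1/2}$ of the support of a cut-off $\chi$. Then
\begin{equation}\label{apriori}
\|\chi P^\alpha E(B_1)\|\le C_\alpha B_1^{|\alpha|/2},\qquad \chi P^\alpha E(-k^2)\equiv0 .
\end{equation}
Indeed, let $\Theta(\lambda)$ be the average of $\cos(t\sqrt{\lambda/B_1})$ against a smooth probability density on $(-1,1)$. By finite propagation speed, $\chi\Theta(H)=\chi\Theta(H^D)$ on bounded spectral subspaces, where $H^D\ge-CB_1$ is a local Dirichlet realization. Elliptic regularity bounds $\chi P^\alpha\Theta(H^D)$. Now use that $\Theta\ge c$ on $(-\infty,B_1]$ and, for $B_1=k$, that $\Theta\ge ce^{c\sqrt k}$ on $(-\infty,-k^2]$.

In particular the localized operators below have trace norms $O(k^C)$. So negligible errors in norm give negligible errors in traces.

Fix $\theta=\one_{(-\infty,0)}*\varrho$, where $\hat\varrho\in C_0^\infty(-1,1)$ is real, even and equal to $1$ near $0$. Besides the Weyl calculus, Egorov's theorem and the harmonic approximation, we use the following standard result \cite{DS,Book}.
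\begin{itemize}
\item[(S)] Let $a$ (real) and $b$ be bounded in $C^\infty(\bR^2)$. Let $b$ be supported in a fixed compact set on which $|a|+|da|\gtrsim1$. For fixed $\delta'>0$ and $\hbar^{-\delta'}\le T\le c/\hbar$, the $\hbar$-Weyl quantizations satisfy
\[
\Tr b^w\theta(Ta^w)\sim\frac1{2\pi\hbar}\Bigl(\int_{a<0}b+\sum_{j\ge2}c_j\hbar^j\Bigr).
\]
The $c_j$ do not depend on $T$ and are Lipschitz in $(a,b)$ in suitable $C^N$ norms. Moreover $\Tr b^w\varrho(T(a^w-\lambda))=O(1/(\hbar T))$ for small $\lambda$.
\end{itemize}

\subsection{Reduction to scalar operators}\label{red}

In both zones we shall write $H/B_0$, in a chart and for a suitable constant $B_0$, as the quantization of an operator-valued symbol $a$. The spectrum of $a$ below $1$ will consist of boundedly many simple, uniformly isolated eigenvalues, with smooth normalized eigenvectors $u_n^0$.

We use the usual adiabatic construction \cite{PST,BFRV}. Let $R(\zeta)$ be the inverse of $\zeta-a$ for the Moyal product $\#$. Integrating around the $n$-th eigenvalue, put
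\begin{gather*}
\pi_n=\frac1{2\pi i}\oint R(\zeta)\,d\zeta,\qquad
u_n=\pi_n\#u_n^0\#(u_n^{0*}\#\pi_n\#u_n^0)^{-1/2},\\
q_n=B_0\,u_n^*\#a\#u_n,\qquad b_n=u_n^*\#\psi\#u_n .
\end{gather*}
The square root is also taken in the Moyal sense. Then $u_n\#u_n^*=\pi_n$, and $R\#(1-\sum\pi_n)$ is holomorphic for $\Re\zeta<1$.

In both zones (\ref{apriori}) allows us to cut off the slow variables. Also, the quantization of $R\#\psi$ is negligible outside the chart, so it is a parametrix for $H$ itself. Let $U_n$ be $u_n^w$ composed with these cut-offs. Microlocally,
\begin{equation}\label{inter}
\begin{gathered}
U_{n'}^*U_n\equiv\delta_{n'n},\qquad HU_n\equiv U_nq_n^w,\\
\phi(H/B_0)\psi\equiv\sum_nU_n\phi(q_n^w/B_0)U_n^*\psi .
\end{gathered}
\end{equation}
The last identity follows from the Helffer--Sj\"ostrand formula. It holds for smooth $\phi$ that are supported in $(-\infty,\frac12)$ and constant near $-\infty$.

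By Duhamel's formula, $e^{-itH}U_n\equiv U_ne^{-itq_n^w}$ as long as the flow of $q_n$ stays in the chart. Hence $\sE U_n\equiv U_n$ where $q_n$ is elliptic and negative, and $\sE U_n\equiv0$ where it is elliptic and positive. At each point all but at most one of the $q_n$ are elliptic, so $U_{n'}^*\sE U_n\equiv0$ for $n'\ne n$. Taking $\phi=1$ near $(-\infty,0]$, we get
\begin{equation}\label{sum}
\cN(\psi)\equiv\sum_n\Tr\bigl(b_n^wU_n^*\sE U_n\bigr).
\end{equation}
The same holds with $\theta(TH)$ in place of $\sE$ when $TB_0$ exceeds a positive power of $k$.

\subsection{Symbols in the outer zone}

A \emph{box} is a chart $z\in(-c,c)^2$ with sides $r_1=r$, $r_2=\ell$ and a weight $M$, subject to the conditions below. Here $\gamma$ and $B_0=|B|$ are evaluated at the centre.
\begin{itemize}
\item[(a)] $|B|\,dS=\hbar^{-1}dz$ with $\hbar^{-1}=B_0r\ell$. The metric is $\sum\tilde g_{ij}r_ir_j\,dz_idz_j$ with $\tilde g\asymp1$.
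\item[(b)] The derivatives $\partial_z^\alpha$ of $\tilde g$ and of $x_1/\gamma$ are $O(\prod_j\min(1,r_j/\gamma)^{\alpha_j})$. Those of $q$ and $\sV$ are $O(M)$.
\item[(c)] $\min(\gamma,h/\gamma)\lesssim r\lesssim\min(\gamma,\ell)$ and $\gamma^{-2}\lesssim M\lesssim\gamma^{-2}+h^{-2}$.
\end{itemize}
Every point off $\Sigma$ is the centre of a \emph{square box}, with $r=\ell=\gamma$.

Put $\sigma_j=(B_0r_j^2)^{-1/2}$ and $\vartheta=\sigma_1^2+M/B_0$, so that $\hbar=\sigma_1\sigma_2$. In the outer zone $\vartheta$ is at most a negative power of $k$. Indeed, $M/B_0\lesssim(\varepsilon/\gamma)^{\nu-1}$, and if $h/\gamma<\gamma$ then $B_0r^2\gtrsim kh^2\gamma^{\nu-3}\ge k^{1/3}$.

Let $P_j$ be the magnetic momenta in the coordinates $z$, and set
\[
p_j=\sigma_jP_j,\qquad Y_1=z_1+\sigma_1p_2,\qquad Y_2=z_2-\sigma_2p_1 .
\]
For $F>0$ we have $[p_1,p_2]=i$, $[Y_2,Y_1]=i\hbar$ and $[p_i,Y_j]=0$. Extend the coefficients outside the box. A metaplectic transformation then makes $H/B_0$ an $\hbar$-pseudodifferential operator in $Y$. Its symbol is obtained by substituting $z=(Y_1-\sigma_1p_2,Y_2+\sigma_2p_1)$.

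At $\sigma_1=\sigma_2=0$ the symbol is a harmonic oscillator with eigenvalues $(2(n-l)B+\sV)/B_0$. So subsection \ref{red} applies, and the levels $n<l$ are elliptic and negative. For $F<0$ the eigenvalues are $(2(n+l+1)|B|+\sV)/B_0>1$, and such boxes contribute nothing. From now on boxes lie in $\{F>0\}$.

\begin{proposition}\label{symb}
In a box of the outer zone, for $\psi$ bounded in $C^\infty_z$,
\begin{equation}\label{exp}
\begin{gathered}
b_n=\psi+L_n\psi+O(\sigma_1^2\vartheta),\qquad L_n=\frac{2n+1}{4B}\Delta+\sX_n,\\
q_l=q+L_lq+\tilde\omega/B+O(M\sigma_1^2\vartheta),
\end{gathered}
\end{equation}
with all derivatives. Here the $\sX_n$ are vector fields. The functions $\Div(B\sX_n)$ and $\tilde\omega$ do not depend on the box, and
\begin{equation}\label{coef}
\begin{aligned}
-\Div(B\sX_n)&=\tfrac14(6n-4l+1)\Delta\log F+O(1),\\
\tilde\omega&=-\tfrac16(2l+1)F\Delta(\omega/F)+O(\gamma^{-3}).
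\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Expand the symbol by Taylor's formula at $z=Y$ and carry out the construction of subsection \ref{red}. Each term of $q_n/B_0$ or $b_n$ is a product of derivatives of $\tilde g$, $\sV/B_0$ and $\psi$, with a coefficient smooth in $\tilde g$. Each $\partial_j$ carries a factor $\sigma_j$. The symmetry $p\mapsto-p$ shows that the number of derivatives is even. Undifferentiated $\sV$ occurs only in the leading term of $q_n$.

The principal part of $L_n$ is given by half the covariance of the position in the $n$-th Landau level. This covariance is $(2n+1)g^{ij}/(2B)$. The part of $q_l$ linear in $\sV$ is $u_l^*\#\sV\#u_l$ plus a commutator with $q_l|_{\sV=0}$, and this commutator contains at least four derivatives. Terms of higher degree in $\sV$ are $O(M^2\sigma_1^2/B_0)$. This proves (\ref{exp}) with $q$ replaced by $\sV+\omega_g$, for some function $\omega_g$.

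To identify the coefficients, keep this meaning of $q$. Fix arbitrary smooth data with $F>0$ and let $k\to\infty$. For $\phi\in C_0^\infty(\bR)$, (\ref{exp}) and integration by parts give
\begin{multline*}
2\pi\Tr\psi\phi(H)=\int\psi\Bigl[\bigl(B-\Div(B\sX_l)\bigr)\phi(q)\\
+\tfrac{2l+1}4\bigl(\Delta\phi(q)+\phi'(q)\Delta q\bigr)+\tilde\omega\phi'(q)\Bigr]dS+O(k^{-1}).
\end{multline*}
Similarly, the projector on the $n$-th level has density $(B-\Div(B\sX_n))/(2\pi)+O(k^{-1})$.

So $\omega_g$, $\Div(B\sX_n)$ and $\tilde\omega$ are local invariants of the metric and $F$. They contain $2$, $2$ and $4$ derivatives respectively, and they do not change when $F$ is multiplied by a constant. In normal coordinates one sees that they are polynomials in $K$, $\nabla\log F$ and their covariant derivatives. The first two are therefore linear combinations of $K$, $\Delta\log F$ and $|\nabla\log F|^2$. The third agrees up to $O(\gamma^{-3})$ with its value for the flat metric and $F=x_1^{\nu-1}$.

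It thus suffices to consider data that depend only on $x_1$. For the flat metric, separation of variables and Proposition \ref{harm} give (\ref{coef}) and $\omega_g=-\frac12l(l+1)\Delta\log F$. Now multiply the metric by $e^{2\varphi(x_1)}$, and $F$ and $\sV$ by $e^{-2\varphi}$. This multiplies $H$ by $e^{-2\varphi}$, so it preserves the quasimodes of that proposition. Hence $\omega_g$ is also multiplied by $e^{-2\varphi}$. This fixes the coefficient of $K$ and gives $\omega_g=\omega-v$.
\end{proof}

\subsection{Partition}

The boxes will follow the Puiseux branches of $W$, in the manner of Phong and Stein \cite{PS}. Non-degeneracy will come from the fact that $\Gamma$ lies in a \emph{non-zero} level set of the fixed function $G=W/\omega$. Indeed, $q=\omega(1-h^{-2}G)$.

\begin{proposition}\label{cover}
Assume {\rm(T)}. Near the origin there are boxes $\cU_j$ centred on $\Gamma$, and cut-offs $\chi_j$ bounded in $C_0^\infty(\cU_j)$, with the following properties uniformly in $h$.

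\smallskip\noindent
(i) In $\cU_j$ we have $|d_zq|\asymp M_j$. The boxes have bounded overlap. Overlapping boxes have comparable parameters and transition maps bounded in $C^\infty$.

\smallskip\noindent
(ii) Each point of $\{F>0\}$ where $\sum\chi_j\ne1$ is the centre of an elliptic box, that is, a box in which $|q|\asymp M$.

\smallskip\noindent
(iii) We have $\ell_j\gtrsim\gamma_j\gtrsim h$ and $M_j\lesssim\gamma_j^{-2}+h^{-2}r_j$. Each dyadic interval contains $O(1)$ of the $\ell_j$.

\smallskip\noindent
(iv) The curve $\Gamma$ is covered by $O(1)$ of its arcs, none of them closed.
\end{proposition}

\begin{proof}
If $W$ vanishes identically, all square boxes are elliptic. Otherwise, after replacing $s$ by $s-cy$, the Weierstrass and Puiseux theorems give
\[
G=G_0\prod_j(y-\phi_j(s)).
\]
Here $G_0$ is smooth and non-zero, and $\phi_j=O(|s|)$ are complex Puiseux series on each side of $s=0$. At least two of the roots are identically zero.

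\smallskip\noindent\emph{Construction.}
At a point $(\bar y,\bar s)$ let $\phi_i$ be the nearest root. Let $r\le|\bar y|$ be the distance to the second nearest root, counting multiplicities. Put
\[
\ell=|\bar s|+|\bar y|,\qquad \sG=r\prod_{j\ne i}|\bar y-\phi_j(\bar s)|,\qquad M=\gamma^{-2}(1+h^{-2}\sG).
\]
Then $|G|\lesssim\sG\lesssim\gamma^2$. If $r<|\bar y|$, the two nearest roots are non-zero, so $\sG\lesssim r^2\gamma^2$. Hence (c) holds wherever $\sG\gtrsim h^2$.

If $|\bar s|\le c|\bar y|$, all roots are $O(c|\bar y|)$ and $|y\partial_yG|\asymp\sG$, and we use the square box. Otherwise, for $r>0$, put $w=y-\Re\phi_i(s)$ and consider the region $|w-\bar w|<cr$, $|s-\bar s|<c\ell$. Every Puiseux series satisfies $|\partial_s^n\phi|\lesssim|s|^{-n}|\phi|$, and $|\phi_i|\lesssim\gamma$. Therefore the coordinates
\[
z_1=\frac1{B_0r}\int_{\bar w}^wB\,\frac{dS}{dw\,ds}\,dw,\qquad z_2=\frac{s-\bar s}\ell
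\]
satisfy (a) and the first part of (b).

Let $a_j=|\phi_j-\Re\phi_i|$. At the centre,
\begin{equation}\label{dist}
|y-\phi_j|\asymp|w|+a_j\quad\text{for all }j.
\end{equation}
For $j\ne i$ this is also $\asymp r+a_j$, while all $z$-derivatives of $y-\phi_j$ are $O(r+a_j)$. Hence $\partial_z^\alpha G=O(\sG)$, which completes (b). It also follows that $r$ and $\sG$ vary by bounded factors in the box. If two boxes overlap, the real parts of their roots differ by $O(r)$. This gives the bounds on transition maps.

\smallskip\noindent\emph{Non-degeneracy.}
We claim that $|d_zG|\gtrsim\sG$ near the origin. Suppose this fails along a sequence of centres tending to the origin. Write $w=rZ$, $s=\bar sS$, and divide each factor $y-\phi_j$ by $r+a_j(\bar s)$. Along a subsequence each factor tends to a non-zero multiple of $Z$, of $S^{\beta_j}$, or of $Z-c_jS^\beta$. The exponents are at least $1$. The exponent $\beta$ is the same for all factors of the last kind, because $a_j\asymp r$ for them.

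So the limit of $G/\sG$ is quasi-homogeneous of positive degree. By Euler's identity it has no critical points where it is non-zero. At the limiting centre only the $i$-th factor can vanish, and in that case the $Z$-derivative is non-zero. This contradiction proves the claim.

A maximal subset of $\Gamma$ that is $c$-separated in box coordinates now gives the $\cU_j$ and $\chi_j$. This proves (i). It also proves (ii) at points where $\sG\ge c_1h^2$, for any fixed $c_1>0$.

Suppose instead that $\sG<c_1h^2$, with $c_1$ small. Take the disc of radius $r'=c\min(\gamma,h/\gamma)$ about the point. By (c) and the slow variation of $\sG$, the disc contains no point with $\sG=Cc_1h^2$. Thus $|G|\le h^2/2$ in the disc. Also $r'^{|\alpha|}\partial^\alpha W=O(h^2\gamma^{-2})$ for $|\alpha|\ge2$, and by interpolation for $|\alpha|=1$. So this disc gives an elliptic box with $M=\gamma^{-2}$.

\smallskip\noindent\emph{Counting.}
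On $\Gamma$ we have $G=h^2$, so $\gamma\gtrsim h$. If $\sG\gg h^2$ there, then $\sG/r\asymp|\partial_yG|\lesssim\gamma^2+h^2/\gamma$. This gives the bound on $M_j$.

Fix $i$ and a dyadic range of $s$, and let $a'$ be the second smallest of the $a_j$. By (\ref{dist}), $r\asymp|w|+a'$. So the region $|w|\le a'$ holds $O(1)$ boxes. For $|w|\ge a'$, the relation $\prod_j(|w|+a_j)\asymp h^2$ determines $|w|$ up to a bounded factor. This proves (iii).

A closed component of $\Gamma$ would enclose a critical point of $G$. It would not enclose a zero of $G$, since the zero set is connected to the origin. This contradicts the claim. So each component leaves the neighbourhood, and passes through one of the $O(1)$ boxes with $\ell\asymp1$. This proves (iv).
\end{proof}

\subsection{Estimates. I}

The Hamiltonian flow of $q$ for the form $B\,dS$ crosses $\cU_j$ in time of order $T_j=1/(\hbar_jM_j)$. The usual Tauberian argument gives an error $O(1)$ per box, and hence $O(\log k)$ in total. We remove the logarithm by propagating in one time direction, as Ivrii does in \cite[Proposition 6.14]{Iv}.

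\begin{proposition}\label{taub}
Let $\psi_j$ be bounded in $C_0^\infty(\cU_j)$. Then, summing over the boxes of the outer zone,
\[
\sum_j\bigl|\cN(\psi_j)-\Tr\psi_j\theta(cT_jH)\bigr|\le C.
\]
\end{proposition}

\begin{proof}
Only the level $l$ matters, and we write $U=U_l$. For $\gamma\le ch^{2/3}$ the curve $\Gamma$ consists of graphs with $\gamma\asymp hW(0,x_2)^{-1/2}$, and $W(0,x_2)$ is comparable to a power of $|x_2|$ there. Together with Proposition \ref{cover}, this shows that the relevant part of $\Gamma$ is covered by $O(1)$ arcs in the outer zone, each meeting at most $c_2\log k$ boxes. The constant $c_2$ may be taken as small as we like.

Fix one arc and let $T^*$ be its travel time. Either the arc meets $O(1)$ boxes, or $\sum T_j\lesssim T^*$ over its boxes. So it suffices to bound the $j$-th term by $C\min(1,T_j/T^*)$.

Let $\rho$ be a negative power of $k$ with $\rho\ge\vartheta^{1/4}$ in all boxes. Say that an operator $S$ is \emph{$\rho$-concentrated} at $\bar x$ if $S\equiv U\beta^wU^*S$ for a cut-off $\beta$ to the $\rho$-disc about $\bar x$, in box coordinates. We have $z-Y=O(\sigma_1p)$. So by (\ref{inter}), and up to doubling $\rho$, concentration is equivalent to two conditions: $S$ is negligible outside this disc in $z$, and $S\equiv\phi(H/B_0)S$ for a cut-off $\phi$ near $0$. These conditions do not depend on the box, up to a constant factor in $\rho$.

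We have $q_l-q=O(M\sigma_1^2)$. By Duhamel's formula and Egorov's theorem, $e^{-itH}S$ is therefore $C\rho$-concentrated at the point $\bar x(t)$ of the classical trajectory, for $|t|\le cT_j$. We iterate this along the arc. The negligible errors add up, by unitarity. There are $O(c_2\log k)$ steps, so the radius stays below $\rho^{1/2}$ if $c_2$ is small.

Let $\beta$ be a real cut-off equal to $1$ near the support of $b_l$, and let $\phi\ge0$ be a cut-off equal to $1$ near $0$. Consider the measures
\begin{align*}
d\mathsf m&=\phi\bigl(\lambda/(\rho M_j)\bigr)\Tr\bigl(b_l^wU^*dE(\lambda)U\bigr),\\
d\mathsf m_+&=\phi\bigl(\lambda/(\rho M_j)\bigr)\Tr\bigl(\beta^wU^*dE(\lambda)U\beta^w\bigr).
\end{align*}
Then $\mathsf m_+\ge0$, and $|\mathsf m|\le C\mathsf m_+$ up to a negligible measure. Their Fourier transforms are sums of $O(1/\rho)$ terms $\Tr(U^*e^{-itH}U\beta_\alpha^w)$, with $\beta_\alpha$ supported in $C\rho$-discs centred on $\Gamma$.

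Suppose $T^*\gg T_j$. In one of the two time directions, the centres of these discs move along the arc for a time $T^*/3$ and do not return. So both Fourier transforms are negligible for $c'T_j\le|t|\le T^*/3$ in that direction, for any fixed $c'>0$. We may take $\psi_j$ real. The measures are then real, so the same holds in the other direction.

Put $T=T^*/3$ if $T^*\gg T_j$, and $T=cT_j$ otherwise. Choose $\varrho_1\ge|\one_{(-\infty,0)}-\theta|$ with $\hat\varrho_1\in C_0^\infty(-1,1)$. By (S), the measure $\mathsf m_+$ smoothed on the scale $1/(cT_j)$ has density $O(T_j)$. Therefore
\[
\Bigl|\int\bigl(\one_{\lambda<0}-\theta(T\lambda)\bigr)d\mathsf m\Bigr|\lesssim\int\varrho_1(T\lambda)\,d\mathsf m_+\lesssim T_j/T,
\]
and $\int(\theta(T\lambda)-\theta(cT_j\lambda))\,d\mathsf m\equiv0$. Finally, the energy cut-off is harmless, because $\one_{\lambda<0}-\theta(cT_j\lambda)\equiv0$ for $|\lambda|\gtrsim\rho M_j$.
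\end{proof}

\subsection{Estimates. II}

In the inner zone write the metric as $dx_1^2+J^2dx_2^2$. Use the gauge $V_1=0$, $V_2=\int_0^{x_1}FJ\,dx_1$. On $|x_1|<c$, with Dirichlet conditions, consider
\[
\cA(x_2,\xi)=-J^{-1}\partial_1J\partial_1+J^{-2}(\xi-kV_2)^2-(2l+1)B-h^{-2}W .
\]
Let $\Lambda_n$ and $u_n^0$ be its eigenvalues and real normalized eigenfunctions, and put
\[
\cF(\psi)=\frac1{2\pi}\sum_n\iint_{\Lambda_n<0}\langle\psi u_n^0,u_n^0\rangle\,d\xi\,dx_2 .
\]

\begin{proposition}\label{inner}
Assume {\rm(T)} and $m=1$. Let $\psi'=\psi\chi(x_1/\gamma_*)$, where $\chi\in C_0^\infty(-2,2)$ equals $1$ near $0$. Then $\cN(\psi')=\cF(\psi')+O(1)$.
\end{proposition}

\begin{proof}
Apply subsection \ref{red} with $B_0=\varepsilon^{-2}$, $\hbar=\varepsilon$, slow variables $(x_2,\varepsilon\xi)$ and fast variable $x_1/\varepsilon$. After conjugation by $J^{1/2}$, the Weyl symbol of $H$ differs from $\cA$ by a bounded real potential. By (\ref{apriori}) with $B_1=k\gamma_*^{\nu-1}$, we may restrict to $|\varepsilon\xi|\le\varepsilon^{-(\nu+1)\delta}$.

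In this region each derivative and each order of the expansions costs at most a factor $\varepsilon^{-C\delta}$. Only a fixed power of $k^{-1}$ is needed, so finitely many derivatives enter. We fix $\delta$ small accordingly. Perturbation theory gives
\begin{equation}\label{pert}
\Lambda_n=\varkappa^2\bigl(\lambda_n(\xi/\varkappa)-\tau(x_2)+O(\varepsilon^{1-C\delta})\bigr).
\end{equation}
The required spectral gaps follow from this and (\ref{large}).

The symbols $a$, $\psi'$ and $u_n^0$ are real, and the first Moyal term carries a factor $i$. So the first-order terms of $q_n$ and $b_n$ are purely imaginary. By self-adjointness they vanish. Thus
\[
q_n=\Lambda_n+O(\varepsilon^{-C\delta}),\qquad b_n=\langle\psi'u_n^0,u_n^0\rangle+O(\varepsilon^{2-C\delta}).
\]

Since $\tau$ is small, ellipticity can fail in only two places. The first is near a zero of some $\lambda_n$. There $\lambda_n'\ne0$, and the last step of the proof of Proposition \ref{taub} gives a Tauberian error $O(1)$.

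The second is on the level $l$, for large $|\varepsilon\xi|$. Use rectangles with sides $c|\xi|$ in $\xi$ and $c\ell$ in $x_2$. Here $\ell=1$ if $W(0)\ne0$, and $\ell=|x_2|+\varepsilon^{5\delta}$ otherwise. By (T), $W(0,x_2)$ is either zero or a power of $x_2$ times a non-vanishing function. So, by (\ref{pert}) and (\ref{large}), (S) applies on each rectangle to $q_l$ divided by the central value of $\varkappa^2(\lambda_l+|\tau|)$. The Planck constant is $1/(\ell|\xi|)\le\varepsilon^{1/2}$.

The set $\{q_l=0\}$ lies in at most four graphs, and each crosses $O(\log k)$ rectangles. The proof of Proposition \ref{taub} applies, now with a single operator $U_l$ and $\rho=\varepsilon^{1/10}$. It gives a total Tauberian error $O(1)$.

By (S), therefore, $\cN(\psi')=(2\pi)^{-1}\sum_n\iint_{q_n<0}b_n\,d\xi\,dx_2+O(1)$. On the zero sets we have $|\partial_\xi\Lambda_n|\ge\varepsilon^{-1+C\delta}$. So replacing $q_n$ and $b_n$ by their leading terms costs $O(\varepsilon^{1-C\delta})$.
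\end{proof}

\section{Calculations}

\subsection{Calculations. I}

By (S), a box contributes
\[
\frac1{2\pi}\Bigl(\sum_{n<l}\int b_nB\,dS+\int_{q_l<0}b_lB\,dS\Bigr)+O(\hbar)
\]
to the Tauberian expression. Insert (\ref{exp}), linearize in the corrections and integrate by parts. The two boundary terms containing $\sX_l$ cancel. Up to $O(\hbar^{-1}\sigma_1^2\vartheta)=O(\vartheta\ell/r)$ we obtain $\cW(\psi)$, where
\begin{multline}\label{W}
2\pi\cW(\psi)=\sum_{n<l}\int_{F>0}\psi\bigl(B-\Div(B\sX_n)\bigr)dS+\int_\Omega\psi\bigl(B-\Div(B\sX_l)\bigr)dS\\
+\int_\Gamma\frac{\frac14(2l+1)(\nabla\psi\cdot\nabla q-\psi\Delta q)-\psi\tilde\omega}{|\nabla q|}\,d\Gamma .
\end{multline}
If the support of $\psi$ meets $\Sigma$, we integrate the divergence terms only over $\{\varkappa\gamma>1\}$. Note that $\varkappa\gamma$ is large on $\Omega$.

For each $x_2$, the \emph{model} is the operator with flat metric, field $kf(0,x_2)x_1^{\nu-1}$ and potential $-h^{-2}W(0,x_2)$. Let $\cF^0$ and $\cW^0$ be its expressions $\cF$ and $\cW$ per unit length, integrated over the parameter $x_2$. For a cut-off $\chi(x_1)$ put
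\[
\cR(\chi)=(\cN-\cW)(\chi\psi),\qquad \cR^0(\chi)=(\cF^0-\cW^0)\bigl(\chi\,\psi(0,x_2)\bigr).
\]
We define $\cR^0(1)$ as the limit over expanding cut-offs.

\begin{proposition}\label{comp}
Assume {\rm(T)} and $m=1$. Then $\cR(1)=\cR^0(1)+O(1)$.
\end{proposition}

\begin{proof}
We split the $x_1$-axis smoothly into three zones. Write $\sigma^2=1/(B\gamma^2)\asymp(\varepsilon/\gamma)^{\nu+1}$.

\smallskip\noindent
(i) \emph{The zone $\gamma\ge ch^{2/3}$.} Here $\cR$ and $\cR^0$ are separately bounded. Apart from the Tauberian errors, Proposition \ref{cover}(iii) shows that $\cU_j$ contributes to $\cR$ at most
\[
C\vartheta\ell/r\lesssim\ell\Bigl(\frac1{B_0r^3}+\frac1{B_0h^2}\Bigr).
\]
We have $B_0h^2\gtrsim kh^{\nu+1}\ge1$. If $\gamma\le h^{1/2}$, then $B_0r^3\gtrsim k\gamma^{\nu+2}\gtrsim kh^{\nu+1}$. If $\gamma\ge h^{1/2}$, then $B_0r^3\gtrsim kh^3\gamma^{\nu-4}\ge kh^{\nu+1}$. So these errors add up to $O(\sum\ell_j)=O(1)$.

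On an elliptic box, $\sE$ agrees with the sum of the projectors on the filled levels. These projectors are smooth functions of $H/B_0$, so their densities may be computed in square boxes. There the derivatives of $\sV$ of positive order are $O(\gamma h^{-2})$. Hence the densities differ from those in (\ref{W}) by
\[
O\bigl(B\sigma^2(\sigma^2+\gamma h^{-2}B^{-1})\bigr)=O\bigl(k^{-1}\gamma^{-\nu-3}+k^{-1}h^{-2}\gamma^{-\nu}\bigr).
\]
The integral of this over the zone is $O(k^{-1}h^{-2(\nu+2)/3})=O(1)$.

For the model, the harmonic approximation shows that a dyadic strip contributes $O(\sigma^2/\gamma)$ to $\cR^0$. The sum over strips obeys the same bound.

\smallskip\noindent
(ii) \emph{The zone $\gamma_*\lesssim\gamma\le2ch^{2/3}$.} For small $c$ we have $|\partial_1q|\asymp\gamma^{-3}$ on $\Gamma$, and $M_j\asymp\gamma^{-2}$. By Proposition \ref{taub} and (S), we may replace $\sE$ on each dyadic strip by $\theta(k^{\delta''}\gamma^2H)$, with $\delta''>0$ small. The total cost is $O(1)$. The new expression is additive in $\psi$, so we may compute it in square boxes.

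In a square box $\hbar=\sigma^2$, and $\gamma^2q_l$ and $b_n$ are power series in $\sigma^2$. By (S), the contribution of the box minus $\cW$ has an expansion $\sum_{j\ge1}C_j\sigma^{2j}$. It holds to any accuracy, because $\sigma$ is at most a negative power of $k$. The $C_j$ are Lipschitz in the rescaled data $(\tilde g,\gamma^2\sV,\psi)$. These data are bounded, except possibly for the constant part of $\gamma^2\sV$. If that constant is large, the box is elliptic and the $C_j$ do not depend on it.

The same applies to the model. By separation of variables, its Tauberian expression is $\equiv\cF^0$. For every $x_2$ in the box, the rescaled data of the model differ from the true ones by $O(\gamma+\gamma^3h^{-2})$. A strip contains $O(1/\gamma)$ boxes. So this zone contributes to $\cR-\cR^0$, besides the Tauberian errors, at most a constant times
\begin{equation}\label{dyad}
\sum_{\gamma\ \rm dyadic}\frac{\sigma^2}\gamma\Bigl(\gamma+\frac{\gamma^3}{h^2}\Bigr)\lesssim\sum_{\gamma\gtrsim\varepsilon}\Bigl(\frac\varepsilon\gamma\Bigr)^{\nu-1}\lesssim1 .
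\end{equation}

\smallskip\noindent
(iii) \emph{The inner zone.} By Proposition \ref{inner} we replace $\cN$ by $\cF$. We also replace $\cW$ by the expression computed with $x_2$ frozen and $v=0$. This changes $q$ by a smooth bounded function, and so moves $\Gamma$ by $O(\gamma^3)$. It also omits tangential derivatives of $q$, which are $O(h^{-2}+\gamma^{-1})$. By (\ref{coef}) the total change is $O(k\gamma_*^{\nu+2}+\gamma_*^3h^{-2}+1)=O(1)$.

The problem is now one-dimensional. For $0\le\varsigma\le1$, evaluate $J,f,W,\psi$ at $(\varsigma x_1,x_2)$, so that $\varsigma=0$ gives the model. It suffices to show that $\partial_\varsigma(\cF-\cW)=O(1)$.

For $|\varepsilon\xi|\le C$, the $\varsigma$-derivatives of $\varepsilon^2\Lambda_n$ and $\langle\psi'u_n^0,u_n^0\rangle$ are $O(\varepsilon)$, and the zeros of $\Lambda_n$ are simple. So this part of $\cF$ has derivative $O(1)$.

For larger $|\xi|$ in $I$, write $\xi=kV_2(X)$ and $\gamma=|X|$. By the harmonic approximation (subsection \ref{asy}), $\gamma^2\Lambda_l$ and $\langle\psi'u_n^0,u_n^0\rangle$ have expansions (\ref{exp}) with remainders $O(\sigma^4)$. The $\varsigma$-derivatives of these remainders are $O(\sigma^4(\gamma+\gamma^3h^{-2}))$. The explicit terms give $\cW$, up to integrals over $\{\gamma\lesssim\varepsilon\}$ whose derivatives are $O(1)$. The derivatives of the remainders, including the one from linearization at the zero of $\Lambda_l$, contribute
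\[
O\bigl(B\gamma\sigma^4(\gamma+\gamma^3h^{-2})\bigr)
\]
per dyadic interval. Since $B\gamma\sigma^4=\sigma^2/\gamma$, the sum is again (\ref{dyad}).
\end{proof}

\subsection{Calculations. II}

It remains to make $\cW(\psi)+\cR^0(1)$ explicit.

\begin{theorem}\label{main}
Let $l\ge1$, and let $(\ref{ass})$ hold with $C_0$ sufficiently large. Let $\cN^*$ be defined by $(\ref{pp})$.

\smallskip\noindent
(i) If $\nu$ is even and $W$ satisfies {\rm(T)}, then
\[
|\cN(\psi)-\cN^*(\psi)|\le C .
\]
The same holds for odd $\nu$ if $m=1$.

\smallskip\noindent
(ii) For any $\nu$, under condition $(\ref{nd})$,
\[
|\cN(\psi)-\cN^*(\psi)|\le C(\mu h^\nu)^{\frac{2(m-1)}{m(\nu+1)}} .
\]
The constants do not depend on $\mu$, on $h$, or on the operator outside the unit disc.
\end{theorem}

\begin{proof}
(i) For even $\nu$ we have $m=1$ by Theorem \ref{zeros}. So in both cases Proposition \ref{comp} gives $\cN(\psi)=\cW(\psi)+\cR^0(1)+O(1)$.

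In (\ref{W}), the term with $\nabla\psi$ is bounded by a multiple of the length of $\Gamma$, which is $O(\sum\ell_j)=O(1)$. The errors in (\ref{coef}) also contribute $O(1)$, since
\[
\int_{\Gamma\cap\cU_j}\frac{d\Gamma}{\gamma^3|\nabla q|}\lesssim\frac{r_j\ell_j}{\gamma_j^3M_j}\lesssim\ell_j .
\]
Further, $\sum_{n<l}(6n-4l+1)=-l(l+2)$, and $\Delta\log F=(\nu-1)J^{-1}\partial_1(J/x_1)+O(1)$. Integration by parts gives
\begin{multline*}
\int_{F>0,\,\varkappa\gamma>1}\psi\,\Delta\log F\,dS\\
=-(\nu-1)\int_\Sigma\Bigl(\iota\varkappa\psi+(2-\iota)\frac{\log k}{\nu+1}\,\partial_1\psi\Bigr)dx_2+O(1).
\end{multline*}
Put $c_*=\frac14\iota\,l(l+2)(\nu-1)$. We have shown that, up to $O(1)$, $\cW(\psi)$ equals (\ref{pp}) with $\Phi$ replaced by $c_*$.

In the model put $t=\varkappa x_1$ and $\eta=\xi/\varkappa$. For $\tau>0$ the curve $\Gamma$ is $|t|=t_0=(c_0/\tau)^{1/2}$. On each side, and in units of $\varkappa\psi$, the correction terms of the level $l$ in $2\pi\cW^0$ equal
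\[
\frac{2l+1}{4t_0}\Bigl(-(\nu-1)-3+\frac{(\nu+1)(\nu+2)}3\Bigr)=\frac{(2l+1)(\nu^2-4)}{12\,t_0}.
\]
The correction terms of the levels $n<l$ add up to $c_*$.

Now cut off at $|t|\asymp L$. Replacing the mean of the cut-off in an eigenstate by its value at the point where $t^\nu/\nu=\eta$ costs $O(1/L)$. Letting $L\to\infty$, we get
\[
2\pi\cR^0(1)=\int_\Sigma(\Phi(\tau)-c_*)\varkappa\psi\,dx_2 .
\]
This proves (i).

\smallskip\noindent
(ii) The assumption $m=1$ was used only for bounded $\eta$, to compare (\ref{sum}) with the model. Near a zero $\bar\eta$ of $\lambda_n$ of order $m'\ge2$ we have, with all derivatives,
\[
\varkappa^{-2}q_n=\lambda_n(\eta)-\tau(x_2)+O(\varepsilon),\qquad b_n=\psi(0,x_2)+O(\varepsilon).
\]
By (\ref{nd}), $|\tau|+|\tau'|\asymp\varepsilon^2/h^2$. Conjugation by $\exp(i\bar\eta\int\varkappa\,dx_2)$ straightens the curve $\eta=\bar\eta$.

Put $d=(\varepsilon^2/h^2+\varepsilon)^{1/m'}$. The dyadic strips outside $\{|\eta-\bar\eta|\le Cd\}$ are elliptic. On this central strip the Planck constant is $\varepsilon/d\le\varepsilon^{1/2}$.

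If $\varepsilon^2/h^2\gg\varepsilon$, then (S) applies on the central strip and the Tauberian error is $O(1)$. Omitting the terms $O(\varepsilon)$ costs $O((d/\varepsilon)\,\varepsilon d^{-m'})=O(d^{1-m'})$. Otherwise the whole contribution of the strip is $O(d/\varepsilon)=O(d^{1-m'})$. Finally, $d^{1-m'}\le(h/\varepsilon)^{2(m-1)/m}$, which is the stated bound.
\end{proof}

\begin{remark}\label{frozen}
Let $\nu$ be even. Take $W=1$, $V_1=0$, $V_2=x_1^\nu/\nu$, $g^{11}=1$, $g^{12}=0$ and $g^{22}=e^{2\varphi(x_2)}$. Then $\omega=c_0x_1^{-2}+\omega_1(x_2)$, where
\[
\omega_1=\tfrac12\bigl(1-l(l+1)\bigr)\varphi''+\tfrac14\varphi'^2
\]
and primes denote derivatives in arc length. Freezing $x_2$ deletes $\omega_1$, and so moves $\Gamma$ by a distance of order $h^3|\omega_1|$.

Apply Theorem \ref{main} to $A$ and to the frozen operators. For small $h$, it shows that $\cN(\psi)$ differs from expression (8.19) of \cite{Iv} by a term of order $\mu h^{\nu+1}$ plus $O(1)$, provided $\int_\Sigma\omega_1\psi\,dx_2\ne0$. So Theorem 8.9 of \cite{Iv} needs an extra term when $\mu\gg h^{-\nu-1}$.
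\end{remark}

\section{Sharpness}

Let $\nu$ be even and the metric flat. Take $V_1=0$, $V_2=x_1^\nu/\nu$ and a bounded $W=W(x_1)$. Let $A_\alpha$ be the realization on $\bR\times(-\pi,\pi)$ with the Floquet multiplier $e^{2\pi i\alpha}$ in $x_2$. All the $A_\alpha$ coincide in the unit disc. Choose $\psi$ so that $\bar\psi=\int\psi\,dx_2$ equals $1$ near $x_1=0$, and let $\cN_\alpha$ be the corresponding trace.

\begin{theorem}\label{sharp}
(i) For constant $W$ and under $(\ref{ass})$, the oscillation of $\alpha\mapsto\cN_\alpha$ is at least $c>0$.

\smallskip\noindent
(ii) There are a smooth $W$ and sequences $h_j\to0$, $\mu_j\ge jh_j^{-\nu}$ along which this oscillation tends to infinity.

\smallskip
Thus no principal part determined by the coefficients in the disc gives the remainder $o(1)$. For general smooth $W$, none gives $O(1)$.
\end{theorem}

\begin{proof}
We have $2\pi\cN_\alpha=\sum_{\xi\in\mathbb Z+\alpha}\mathsf n(\xi)$, where $\mathsf n=\sum_{\Lambda_n<0}\langle\bar\psi u_n^0,u_n^0\rangle$. For constant $W$, Theorem \ref{zeros} and (\ref{large}) show that $\mathsf n$ has at least $l$ jumps. All of them are upward and close to $1$. This proves (i).

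For (ii), take disjoint intervals in $(0,\infty)$ that tend to $0$ and on which $\bar\psi=1$. In the $j$-th interval choose a smooth compactly supported $\varphi_j$ with $0\le\varphi_j\le2$. We require that it has finitely many critical values, and that $1$ is a regular value taken at least $j$ times. Put
\[
W=c_0x_1^{-2}\sum_jh_j^2\varphi_j .
\]
If $h_j$ decreases fast enough, then $W$ is smooth, and for $h=h_j$ the function $q$ has finitely many zeros $X_1,\dots,X_N$. They are all simple, and $N\ge j$.

Fix $j$ and let $k\to\infty$. By the harmonic approximation, $\mathsf n$ has jumps $\pm1+o(1)$ at points $\xi_i=kX_i^\nu/\nu+d_i+o(1)$, with constants $d_i$. For large $k$, the rest of $d\mathsf n$ has total variation bounded independently of $j$. Therefore
\[
4\pi^2i\int_0^1\cN_\alpha e^{-2\pi i\alpha}d\alpha=\int e^{-2\pi i\xi}\,d\mathsf n(\xi)=\sum_{n=1}^N\pm e^{-2\pi i\xi_n}+O(1).
\]
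The frequencies $X_n^\nu/\nu$ are distinct, so the mean square of the last sum over $k$ is $N$. Hence the oscillation is at least $c\sqrt j-C$ for some arbitrarily large $k$.
\end{proof}

\appendix
\section{Appendix: Eigenvalues of 1D operators}

\subsection{Laplace transformations}

We use the Laplace transformations of magnetic operators studied by Novikov and Veselov \cite{NV}; see \cite{FV} for curved surfaces. Consider
\[
\cA=D^2+p^2-(2l+1)p'+\sV=Z_0^*Z_0-Q_0,
\]
where $Z_j=\partial+p_j$, $p_0=p$ and $Q_0=2lp'-\sV$. Where $Q_j>0$, put
\[
p_{j+1}=p_j-\frac{Q_j'}{2Q_j},\qquad Q_{j+1}=Q_j-2p_{j+1}',\qquad \kappa_j=-\tfrac12(\log Q_j)''.
\]
Summing these relations gives
\begin{equation}\label{Q}
Q_j=2(l-j)p'-\sV-2\sum_{i<j}(j-i)\kappa_i .
\end{equation}
We have $Z_{j+1}=Q_j^{1/2}Z_jQ_j^{-1/2}$ and $Z_jZ_j^*=Z_j^*Z_j+2p_j'$. Hence
\begin{equation}\label{back}
(Z_j^*Z_j-Q_j)Q_j^{-1/2}Z_{j+1}^*=Z_j^*Q_j^{-1/2}(Z_{j+1}^*Z_{j+1}-Q_{j+1}).
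\end{equation}

In the other direction, let $Z_j^*Z_ju_j=Q_ju_j$ with $u_j$ real, and put $u_{j+1}=Q_j^{-1/2}Z_ju_j$. Then $Z_{j+1}^*u_{j+1}=Q_j^{1/2}u_j$, and $u_{j+1}$ solves the next equation. The functions $y_j=u_jZ_ju_j$ satisfy
\begin{equation}\label{y}
y_j'=(Z_ju_j)^2-Q_ju_j^2,\qquad y_{j+1}=y_j+(u_{j+1}^2)'.
\end{equation}

\subsection{Asymptotics}\label{asy}

Let $p'=B=kF$, $p(X)=0$ and $F(X)>0$. On the scale $k^{-1/2}$, the operator $\cA/k$ is a perturbed harmonic oscillator. Its eigenvalues with $n\le l$ are isolated, and its eigenfunctions decay rapidly and uniformly. So these eigenvalues, and the means $\langle\cdot\rangle_n$ of smooth functions in the eigenstates, are smooth in $k^{-1/2}\ge0$ and in any parameters. By parity their Taylor series contain only powers of $k^{-1}$.

\begin{proposition}\label{harm}
Up to $O(k^{-2})$,
\[
\langle(x-X)^2\rangle_n=\frac{2n+1}{2B},\qquad \langle x-X\rangle_n=\frac{(4l-6n-1)B'}{4B^2}.
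\]
Let $\omega=-\frac12l(l+1)(\log B)''$. If $\sV=-\omega+\frac16(2l+1)(\omega/B)''$, then $\Lambda_l=O(k^{-2})$ for every $X$.
\end{proposition}

\begin{proof}
The first formula is that of the harmonic oscillator. The derivative of the potential has mean zero in an eigenstate, so $2\langle pB\rangle_n=(2l+1)B'+O(1)$. Inserting $pB=B^2(x-X)+\frac32BB'(x-X)^2+\dots$ gives the second formula.

Put $\kappa=-\frac12(\log B)''$. For $j<l$, induction in (\ref{Q}) gives
\[
\kappa_j=\kappa+\frac1{4(l-j)}\Bigl(\frac{\sV+j(j+1)\kappa}B\Bigr)''+O(k^{-2}).
\]
Hence
\[
-Q_l=\sV+\omega+\frac12\Bigl(\frac{l\sV+\frac13(l-1)\omega}B\Bigr)''+O(k^{-2}).
\]
For the given $\sV$ this is $O(k^{-2})$. Start from $u_l=\exp(-\int p_l)$, cut off near $X$, and apply (\ref{back}) $l$ times. This produces a quasimode of $\cA$ with error $O(k^{-2})$.
\end{proof}

By scaling, for $\eta\in I$ with $|\eta|=\gamma^\nu/\nu\to\infty$ we have
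\begin{equation}\label{large}
\lambda_n\sim2(n-l)\gamma^{\nu-1}\ \ (n<l),\qquad \lambda_l=c_0\gamma^{-2}+O(\gamma^{-\nu-3}),\qquad \lambda_{l+1}\to+\infty.
\end{equation}
The first two relations may be differentiated. The leading terms are those of \cite[Propositions A.2, A.3]{Iv}. For even $\nu$, $\lambda_0\to+\infty$ as $\eta\to-\infty$. Since the $\lambda_n$ are analytic, they have finitely many zeros altogether.

\subsection{Zeros of the eigenvalues}

\begin{theorem}\label{zeros}
Let $l\ge1$.

\smallskip\noindent
(i) For even $\nu$, $\lambda_n'(\eta)<0$ whenever $\lambda_n(\eta)\le0$. Each of $\lambda_0,\dots,\lambda_{l-1}$ has exactly one zero, which is simple, and $\lambda_l>0$ everywhere.

\smallskip\noindent
(ii) For odd $\nu$, $\lambda_l$ changes sign. If $l\equiv0$ or $l\equiv-1$ modulo $\nu+1$, then $m\ge2$.
\end{theorem}

\begin{proof}
(i) Let $\lambda=\lambda_n(\eta)\le0$, with real normalized eigenfunction $u_0$. Take $p=t^\nu/\nu-\eta$ and $\sV=|\lambda|$. Then $\lambda_n'=-2\int pu_0^2=-2\int y_0$. We must show that $\int y_0>0$.

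\smallskip\noindent\emph{Signs of the $Q_j$.}
We claim that there are points $t_{-1}=-\infty<0\le t_0\le\dots\le t_{l-1}<t_l=\infty$ with the following properties. The function $Q_j$ is negative on $(t_{j-1},t_j)$ and positive on $(t_j,\infty)$. For $j<l$, $\kappa_j$ is completely monotone on $(t_j,\infty)$, meaning that $(-1)^a\kappa_j^{(a)}\ge0$ for all $a\ge0$.

Assume this for the indices below $j$. By (\ref{Q}),
\[
Q_j=t^{\nu-1}\bigl(2(l-j)-S_j\bigr),\qquad S_j=t^{1-\nu}\Bigl(|\lambda|+2\sum_{i<j}(j-i)\kappa_i\Bigr).
\]
The function $S_j$ is completely monotone for $t>\max(0,t_{j-1})$ and tends to $0$ at infinity. For $j\ge1$ it is positive and strictly decreasing. This gives the signs of $Q_j$. For $j=0$ and $t\le0$ we use that $\nu$ is even. For $j<l$ and $t>t_j$,
\[
\kappa_j=\frac{\nu-1}{2t^2}+\frac12\,\frac{d^2}{dt^2}\sum_{a\ge1}\frac1a\Bigl(\frac{S_j}{2(l-j)}\Bigr)^a .
\]
Sums, products and second derivatives of completely monotone functions are completely monotone. The claim follows.

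\smallskip\noindent\emph{Descending induction.}
The functions $u_j$ are defined on $(t_{j-1},\infty)$. They are not identically zero, and they decay rapidly at $+\infty$. Put $I_j(t)=\int_t^\infty y_j$. By (\ref{y}), $I_j=I_{j+1}+u_{j+1}^2$ on $(t_j,\infty)$. We prove that
\begin{equation}\label{ind}
t>t_{j-1}\ \text{ and }\ y_j(t)\ge0\quad\Longrightarrow\quad I_j(t)>0.
\end{equation}
For $j=l$, the function $y_l$ increases strictly to $0$, since $Q_l<0$. So $y_l<0$ and there is nothing to prove.

Let $j<l$, and let $[t,t']$ be the largest interval starting at $t$ on which $y_j\ge0$. If $t'=\infty$, then $I_j(t)>0$. Otherwise $I_j(t)\ge I_j(t')$, $y_j(t')=0$ and $y_j'(t')\le0$. The functions $u_j$ and $Z_ju_j$ have no common zero. So (\ref{y}) forces $Z_ju_j(t')=0$ and $Q_j(t')\ge0$, and hence $t'\ge t_j$.

If $t'>t_j$, then $u_{j+1}(t')=y_{j+1}(t')=0$. By induction, $I_j(t')=I_{j+1}(t')>0$.

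If $t'=t_j$, write $Q_j(t'+s)\sim cs^a$ as $s\downarrow0$, with $c>0$. Then $Z_ju_j\sim-cu_j(t')s^{a+1}/(a+1)$. Therefore $u_{j+1}\to0$, and by (\ref{y})
\[
y_{j+1}(t'+s)\sim\frac{cu_j(t')^2s^{a+1}}{(a+1)^2}>0.
\]
By induction, $I_{j+1}$ is positive and decreasing just to the right of $t'$. So $I_j(t')=\lim_{s\downarrow0}I_{j+1}(t'+s)>0$. This proves (\ref{ind}).

On $(-\infty,t_0)$ the function $y_0$ increases from $0$, so it is positive. Hence $\int y_0>I_0(-1)>0$, and $\lambda_n'<0$. Thus an eigenvalue that is non-positive at some $\eta$ is negative for all larger $\eta$. The remaining assertions follow from the behaviour as $\eta\to\pm\infty$.

\smallskip\noindent
(ii) Let $\eta=0$ and treat $l$ as a real parameter. Put $\zeta=2t^{\nu+1}/(\nu(\nu+1))$ and $u=e^{-\zeta/2}w(\zeta)$. The equation at zero energy becomes
\[
\zeta w''+\Bigl(\frac\nu{\nu+1}-\zeta\Bigr)w'+\frac{l\nu}{\nu+1}\,w=0 .
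\]
Its solutions in Laguerre polynomials show that $\lambda_{2j}(0)=0$ when $l\nu=j(\nu+1)$, and that $\lambda_{2j+1}(0)=0$ when $l\nu=j(\nu+1)+1$.

For odd $\nu$ the eigenvalues decrease strictly in $l$. So at least $(2l\nu-1)/(\nu+1)>l$ of them are negative at $\eta=0$. Thus $\lambda_l(0)<0$, whereas $\lambda_l>0$ for large $\eta$ by (\ref{large}). Under the stated congruences some $\lambda_n$ vanishes at $0$. This zero is multiple, because $\lambda_n$ is even.
\end{proof}

\end{document}
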